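\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ep}{\varepsilon}

\title{\bf Upper sets of lines and the Koszul property of the Cox rings of Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Cox ring of every Del Pezzo surface, over an algebraically closed field of any characteristic, is a Koszul algebra. This was known in degree at least four. The proof studies the ideals generated by upper sets of $(-1)$-curves in the Bruhat order, together with all their translates under the Weyl group.
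\end{abstract}

\section{Introduction}

Cox~\cite{Cox} attached to each toric variety a multigraded polynomial ring that collects the sections of all its line bundles, and Hu and Keel~\cite{HK} extended the construction beyond the toric setting. Del Pezzo surfaces of degree at most five are the basic examples in which relations appear. Batyrev and Popov~\cite{BP} showed that their Cox rings are generated in anticanonical degree one, and conjectured that the relations are generated by quadrics.

Stillman, Testa and Velasco~\cite{STV} proved the conjecture in degree four and for cubic surfaces without Eckardt points. In degree at least four they found quadratic Gr\"obner bases, so these Cox rings are Koszul: the residue field has a linear free resolution. For cubic surfaces their Gr\"obner basis contains cubics. The conjecture was later proved in degree at least two by Laface and Velasco~\cite{LV}, for general surfaces in characteristic zero by Sturmfels and Xu~\cite{SX}, and in degree one by Testa, V\'arilly-Alvarado and Velasco~\cite{TVV}, under an extra hypothesis in characteristic two. In characteristic zero the rings are Gorenstein~\cite{Pop}, and their Hilbert functions and Green--Lazarsfeld indices are known~\cite{PW}.

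Quadratic Gorenstein rings need not be Koszul~\cite{Mat}, and to our knowledge the Koszul property has not been established in degrees three, two or one. We prove it in all cases.

\begin{theorem}\label{main}
The Cox ring of every Del Pezzo surface over an algebraically closed field is Koszul.
\end{theorem}

No assumption is made on the characteristic or on the surface. In particular the Batyrev--Popov conjecture also holds in the case left open in~\cite{TVV}. We do not decide whether quadratic Gr\"obner bases exist in degree at most three.

In degrees four, three and two we construct a Koszul filtration in the sense of Conca, Trung and Valla~\cite{CTV} (see also~\cite{HHR}). Its members are generated by upper sets of lines, as happens for Hibi rings~\cite{EHH}. Here one partial order is not enough, because a colon ideal belongs to a different Weyl chamber. Quadratic generation reduces the computation of colon ideals to degree three. There, much as in~\cite{STV}, a few values of a Picard-graded Hilbert function suffice. In degree one we also need two non-cyclic modules and a finite enumeration, which is tabulated in the Appendix.

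The paper is arranged as follows.
\begin{itemize}
\item Section 2 fixes notation for the lines and their partial orders.
\item Section 3 describes the Cox ring in degree two and the linear parts of the colon ideals.
\item Section 4 contains the reduction to degree three and the lemmas common to all surfaces.
\item Section 5 treats the surfaces of degree at least two.
\item Section 6 treats the surfaces of degree one.
\item Section 7 is an Appendix with the tables used in Section 6.
\end{itemize}

\section{Del Pezzo surfaces}

Let $X=X_r$ be the blowup of $\mathbb P^2_k$ at $r$ points $p_i$ in general position; see~\cite{Man} for background. In degree at least six the Cox ring is a polynomial ring, and in degree five it is the Pl\"ucker ring of $Gr(2,5)$~\cite{BP}. These are Koszul, so we assume $5\le r\le 8$.

We write $(d;m_1,\dots,m_r)$ for $d\ell-\sum m_ie_i$, and $f_{ij}=\ell-e_i-e_j$. The \emph{degree} of a class $D$ is $-K\cdot D$. A \emph{line} is a $(-1)$-curve, and it \emph{divides} $D$ if subtracting it leaves an effective class. A \emph{conic} is a translate of $\ell-e_1$ under the Weyl group $W$, and a \emph{twisted cubic} is a translate of $\ell$. A conic has $r-1$ singular members, its \emph{fibres}, each a pair of lines.

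Two lines are \emph{neighbours} if they are disjoint, that is, if their difference is a root. The set $N(v)$ of neighbours of $v$ is the set of lines on the surface $X_v$ obtained by contracting $v$. If $F$ is a line with $F\cdot v=1$, the \emph{facet} $P(F)\subset N(v)$ is the set of lines in the other fibres of the conic $F+v$.

For $r=8$ we identify a class $D$ of degree $n$ with the vector $D+nK$ of the lattice $K^\perp=E_8$, with its positive form $(\ ,\ )$. The \emph{norm} of $\lambda$ is $(\lambda,\lambda)$. Lines become roots, and $u\cdot v=1-(u,v)$. The lines meeting $v$ twice are the $\gamma-v$ with $\gamma\in N(v)$, and $-v$ meets $v$ three times. In coordinates $\ep_0,\dots,\ep_7$ the roots are $\pm\ep_i\pm\ep_j$ and the vectors $\frac12(\pm,\dots,\pm)$ with an even number of minus signs.

\subsection{Symmetries and orders}

Let $t$ be a generic real linear form on $\Pic(X)$. Say that $u$ is \emph{above} its neighbour $v$ if $t(u)>t(v)$, and extend this to a partial order. It depends only on the Weyl chamber of $t$. Let $U(v)$ be the set of neighbours above $v$.

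\begin{definition}
A set $T$ of lines is an \emph{upper set} if, for some $t$, it contains $U(v)$ for every $v\in T$. A line $v\notin T$ is a \emph{corner} of $T$ if $T$ and $T\cup\{v\}$ are upper sets for the same $t$.
\end{definition}

We use two standard facts. The first holds because $t$ has the same sum on every fibre. The second describes the top of the minuscule posets~\cite{Pro} and of the root poset of $E_8$.
\begin{itemize}
\item[(O1)] The fibres $\{y_i,y_i'\}$ of a conic can be labelled so that $t(y_1)>\dots>t(y_{r-1})>t(y'_{r-1})>\dots>t(y_1')$.
\item[(O2)] On $X_s$, $5\le s\le8$, the first $s-2$ lines are pairwise disjoint and lie above all the others. Every other line has at least $s-2$ neighbours above it.
\end{itemize}
We apply (O2) to $X$ and to its contractions. The first lines of $X$ are called $a_1,a_2,\dots$.

\section{Cox rings}

Let $R=\bigoplus_D H^0(X,D)$. We call the Picard degree of an element its \emph{weight}, and for $r=8$ we write $R_{n,\lambda}$ for the part of degree $n$ and weight $\lambda$. By~\cite[Theorem 3.2]{BP}, $R$ is generated by the sections $x_u$ defining the lines, together with the plane $H=H^0(-K)$ when $r=8$. For a set $T$ of lines, $(T)$ is the ideal generated by the $x_u$ with $u\in T$. For nef $D$ we have $\dim R_D=1+\frac12D\cdot(D-K)$.

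\begin{theorem}[\cite{LV,TVV}]\label{quad}
The ring $R$ is quadratic if $r\le 7$. It is quadratic if $r=8$ and $\operatorname{char}k\neq2$, or more generally if any $119$ of the $120$ sections $x_ux_{-u}$ span $H^0(-2K)$.
\end{theorem}

For $r=8$, every member of $|-K|$ is an integral curve of arithmetic genus one, and no line passes through the base point. A basis of $H$ is a regular sequence, so
\[\dim (R/(H))_D=h^0(D)-2h^0(D+K)+h^0(D+2K).\]
This equals $1$ for the weights of degree two and norm $0$ or $2$, and for those of degree three and norm $0$, $2$ or $4$. Evaluation at the base point shows that each such quotient is spanned by any monomial of that weight in the $x_u$.

\begin{lemma}\label{two}
The effective weights $\mu$ of degree two are the following.
\begin{enumerate}
\item $\mu=u+u'$ with $u,u'$ disjoint or equal. Then $R_\mu=k\,x_ux_{u'}$.
\item $\mu$ is a conic. The monomials of any two fibres form a basis of $R_\mu$.
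\item $\mu=-K$ for $r=7$, or $\mu$ is a root $\gamma$ for $r=8$. Put $L_u=x_ux_{\mu-u}$, where $u\in N(\gamma)$ if $r=8$. The $L_u$ of three pairwise disjoint lines form a basis of $R_\mu$.

For $r=8$, no $L_u$ lies in $x_\gamma H$. If $u,u'\in N(\gamma)$ are disjoint, then $x_\gamma H\cap\langle L_u,L_{u'}\rangle=k\,x_\gamma h_\kappa$, where $h_\kappa\in H$ depends only on $\kappa=u+u'-\gamma$. If $\kappa-\kappa'$ is a root, then $h_\kappa$ and $h_{\kappa'}$ are independent.
\item $\mu=0$ for $r=8$. The sections $x_ux_{-u}$ of four pairwise disjoint lines form a basis of $R_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The list and parts (1) and (2) are standard.

(3) Let $u,u',u''$ be pairwise disjoint. The lines $u$ and $\mu-u'$ meet in one point $q$. The sections $L_u$ and $L_{u'}$ are independent and vanish at $q$, while $L_{u''}$ does not vanish there.

Let $r=8$. Since $q\notin\gamma$, the section $h_\kappa$ defines the unique $C\in|-K|$ through $q$. Each line meets an anticanonical curve in one smooth point. So $C$ is the unique member with $\mathcal O_C(\kappa)$ trivial. A root is a difference of two disjoint lines, so it is nontrivial on every $C$.

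(4) Up to $W$ the lines are $u_i=\ep_0+\ep_i$, $1\le i\le4$. Let $I$ be the ideal they generate and let $G=-\ep_3-\ep_4$. We show that $I\supset R_{3,G}$.

The lines $\gamma_1=\ep_0-\ep_3$, $\gamma_2=\ep_0-\ep_4$, $\gamma_3=\frac12(+,+,+,-,-,+,+,+)$ and $\gamma_4=\frac12(+,+,+,-,-,+,-,-)$ are pairwise disjoint neighbours of $G$. Each of $\gamma_1,\gamma_2$ has three neighbours among the $u_i$, so $I$ contains $HL_{\gamma_1}$ and $HL_{\gamma_2}$. For $j=3,4$ it contains $h_{u_1+u_2-\gamma_j}L_{\gamma_j}$, and these two elements of $H$ are independent. Modulo $L_{\gamma_1}$ and $L_{\gamma_2}$, each of $L_{\gamma_3},L_{\gamma_4}$ spans $R_{2,G}$. Hence $I\supset HR_{2,G}$. As $I$ also contains a monomial of weight $G$, it contains $R_{3,G}$.

The spaces $x_{u_i}R_{2,G-u_i}$ have dimensions $2,2,1,1$, and $\dim R_{3,G}=6$. Their sum is therefore direct. The $i$-th space contains $x_Gx_{u_i}x_{-u_i}$, which proves (4).
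\end{proof}

Any pair $\pm u$ is avoided by some four disjoint lines. So part (4) verifies the hypothesis of Theorem~\ref{quad}.

\begin{cor}\label{allquad}
$R$ is quadratic in every characteristic.
\end{cor}

Fix $t$ and a line $v$, and write $U=U(v)$. Let $\Psi$ be the set of lines $F$ with $F\cdot v=1$ and $|P(F)\cap U|\ge2$. For $r=8$ and $\gamma\in N(v)$, let $n(\gamma)=|U\cap N(\gamma)|$, increased by $2$ if $\gamma\in U$. Put $\Gamma=\{\gamma:n(\gamma)\ge3\}$ and $\Gamma^H=\{\gamma:n(\gamma)\ge1\}$.

\begin{definition}
The ideal $C(v)$ is generated by $U$, by $\Psi$, and by the following.
\begin{itemize}
\item For $r=7$: the line $-K-v$ if $|U|\ge3$.
\item For $r=8$: the lines $\gamma-v$ with $\gamma\in\Gamma$; the line $-v$ if $|U|\ge4$; the plane $H$ if $|U|\ge 3$; and $h_{u+u'-v}$ if $U=\{u,u'\}$.
\end{itemize}
For $r=8$ and $U\ne\emptyset$, the ideal $C^H(v)$ is generated by $H$, $U$, $\Psi$, $-v$, and the $\gamma-v$ with $\gamma\in\Gamma^H$.
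\end{definition}

\begin{lemma}\label{colon}
We have $C(v)\subset(U):x_v$ and $C^H(v)\subset(H,U):x_v$. If $v$ is a corner of $T$, then $(T):x_v$ has the same linear forms as $C(v)$, and $(H,T):x_v$ has the same linear forms as $C^H(v)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{two} in each weight divisible by $v$, noting that $T\cap N(v)=U$.

In a conic, (O1) shows that either $v$ is one of the first two lines, or $U$ meets two other fibres. In the first case $T$ meets at most one fibre, and not that of $v$.

In a weight of type (3), (O2) shows that either $U$ contains three disjoint lines of that weight, or $v$ is one of its first three lines. In the second case the lines of $T$ in that weight are exactly those preceding $v$. For $r=8$ one adds the plane $x_\gamma H$ when $\gamma\in U$ or $H$ lies in the ideal, and this plane together with any $L_u$ spans $R_{2,\gamma}$. The weight $\gamma=v$ gives the elements of $H$ in the colon. Type (4) is the same with four lines.
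\end{proof}

\section{Linear colon ideals}

Write $\Tor_{i,j}(M)=\Tor^R_i(M,k)_j$. A module generated in degree $g$ is \emph{$n$-linear} if $\Tor_{i,j}(M)=0$ whenever $i<j-g\le n$. An ideal $I$ generated by linear forms is \emph{linearly presented} if $\Tor_{2,j}(R/I)=0$ for $j\ge3$.

Let $I\subset I'$ be generated by linear forms and let $M=I'/I$. If $I'=I+(y)$, then $M\cong (R/(I:y))(-1)$. The long exact sequence gives the following facts; the first two also hold weight by weight.
\begin{itemize}
\item[(T1)] Let $j\ge3$. If $\Tor_{2,j}(R/I')=0$, then $\Tor_{1,j}(M)=0$. The converse holds if $\Tor_{2,j}(R/I)=0$.
\item[(T2)] If $\Tor_{i,j}(M)=0$, then $\Tor_{i,j}(R/I)$ injects into $\Tor_{i,j}(R/I')$.
\item[(T3)] If $R/I$ is $n$-linear and $M$ is $(n-1)$-linear, then $R/I'$ is $n$-linear.
\end{itemize}

\begin{prop}\label{crit}
Let $\mathcal F$ be a family of ideals generated by linear forms, with $\Tor_{2,3}(R/I)=0$ for all $I\in\mathcal F$. Suppose given a set of steps $I\subsetneq I+(y)$ between members of $\mathcal F$, with one starting at each member other than $R_+$. Suppose that for each step the linear forms of $I:y$ generate a member of $\mathcal F$. Then all members are linearly presented, and all these colon ideals are generated by linear forms.
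\end{prop}

\begin{proof}
Let $n\ge4$, and assume that $\Tor_{2,j}(R/I)=0$ for $3\le j<n$ and all $I\in\mathcal F$. By (T1), each colon $I:y$ agrees with a member of $\mathcal F$ in degrees at most $n-2$. The space $\Tor_{2,n-1}(R/(I:y))$ depends only on these degrees, so it vanishes. Following steps upward, (T2) embeds $\Tor_{2,n}(R/I)$ in $\Tor_{2,n}(k)$, which is zero by Corollary~\ref{allquad}. The last assertion follows from (T1).
\end{proof}

\subsection{Weights of degree three}

Put $d_v(\mu)=\dim(R/C(v))_\mu$. For $r\le7$, add the lines one at a time, in any order extending the partial order. This gives
\begin{equation}\label{count}
\dim R_D\le\sum_v d_v(D-v).
\end{equation}
Equality holds exactly when every colon $(T):x_v$ along the way agrees with $C(v)$ in weight $D-v$. The right side does not depend on the chosen extension. The same holds for $r=8$ when $D$ is a twisted cubic, since then $D+K$ is not effective and $H$ plays no role.

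\begin{lemma}\label{nonnef}
Let $I\subset I'$ be generated by lines and by subspaces of $H$, with $I'/I$ generated either by one line or by elements of $H$. Then $\Tor_1(I'/I)$ vanishes in every weight $D$ of degree three that is not nef.
\end{lemma}

\begin{proof}
Choose a line $G$ with $D\cdot G<0$. Consider a relation of weight $D$ among the generators of $I'$. The coefficient of each generator other than $x_G$ is divisible by $x_G$. If $x_G\in I$, the relation is trivial on $I'/I$. If $x_G$ is the new generator, cancelling $x_G$ shows that its coefficient lies in $I$. Otherwise the relation is $x_G$ times a linear relation.
\end{proof}

\begin{lemma}\label{twisted}
Equality holds in \eqref{count} when $D$ is a twisted cubic.
\end{lemma}

\begin{proof}
Take $D=\ell$ and $t(e_1)>\dots>t(e_r)$, and order the lines by $t$. Only the $e_i$ and $f_{ij}$ divide $\ell$. Put $Q_j=\ell-e_j$.

The line $f_{ij}$ contributes at most $1$, and contributes $0$ unless it is among the first two lines of both $Q_i$ and $Q_j$. This leaves $g_1=f_{r-1,r}$, $g_2=f_{r-2,r}$ and $g_3=f_{r-2,r-1}$. Moreover $g_1$ must precede $e_2$, and $g_2,g_3$ must precede $e_1$, in order to contribute.

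The line $e_i$ contributes $2$ minus the number of fibres of $Q_i$ that meet $C(e_i)$, or $0$ if that is negative. The fibre $\{e_j,f_{ij}\}$ meets $C(e_i)$ if $j<i$, or if $e_i$ is not among the first two lines of $Q_j$. So $e_i$ contributes $0$ for $i\ge3$. The line $e_2$ contributes at most $1$, and $0$ if $g_1$ precedes it (take $j=r$). The line $e_1$ loses one unit if $g_2$ precedes it ($j=r$), and another if $g_3$ does ($j=r-1$). The total is at most $3=\dim R_\ell$.
\end{proof}

\subsection{Recognizing upper sets}

For a root $\delta$, a \emph{$\delta$-pair} is a pair of lines $(A,B)$ with $A-B=\delta$ or, when $r=8$, the pair $(\delta,-\delta)$. Given a set $T$ of lines, the pair is a \emph{rise} if $B\in T$ and $A\notin T$. It is a \emph{fall} if $A\in T$ and $B\notin T$. The next argument is Chow's, from the theory of threshold functions~\cite{Chow}.

\begin{lemma}\label{chow}
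If no root has both a rise and a fall, then $T$ is an upper set.
\end{lemma}

\begin{proof}
Let $t_0(D)=-\sum_{u\in T}u\cdot D$. Then $t_0(\delta)$ is the number of falls minus the number of rises, with $(\delta,-\delta)$ counted twice. For generic $t$ near $t_0$, every root with a rise has $t(\delta)<0$.
\end{proof}

\begin{lemma}\label{facets}
Let $U=U(v)$. Suppose that a conic $Q$ of $X_v$ has exactly one line $w$ in $U$, and put $u=Q-w$. If $u$ divides a conic $Q'$ of $X_v$ with two lines in $U$, then $w'=Q'-u$ lies in $U$.
\end{lemma}

\begin{proof}
Recall that $U$ is cut out of $N(v)$ by an inequality $t>c$. Suppose $w'\notin U$. We have $w\cdot w'\in\{0,1\}$.

If $w\cdot w'=0$, the reflection in $w'-w$ maps $Q$ to $Q'$ and does not increase $t$ on the lines of $Q$. Then $Q'$ has no line in $U$, a contradiction.

If $w\cdot w'=1$, then $u,w,w'$ form a triangle on a cubic surface. This surface is $X_v$, or is obtained from $X_v$ by contracting a line $G$. In the second case $G$ divides $Q$, so neither $G$ nor $Q-G$ is in $U$. Nor is $Q'-G$, because $w+(Q'-G)=w'+(Q-G)$.

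So two lines $z,z'\in U$ of $Q'$ lie on the cubic surface. They are disjoint, since $z+z'=u+w'$ is impossible. In a suitable plane model we have $w=f_{12}$, $w'=f_{34}$, $u=f_{56}$, $z=e_1$ and $z'=e_2$. Then $w+z+z'=w'+e_3+e_4$. The lines $e_3,e_4$ divide $Q$, so they are not in $U$. Applying $t$ gives a contradiction.
\end{proof}

\section{The Del Pezzo surfaces $X_5$, $X_6$ and $X_7$}

\begin{lemma}\label{closed7}
For $r\le7$ the lines of $C(v)$ form an upper set.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{chow}. Let $\delta\cdot v=0$ and $t(\delta)>0$. There is no rise in $N(v)$. If $(A,B)$ is a $\delta$-pair with $B\in\Psi$, the reflection in $\delta$ maps $P(B)$ to $P(A)$ and moves each line of $P(B)$ by $0$ or $\delta$. So $A\in\Psi$, and $\delta$ has no rise.

Up to sign, the other roots are $\delta=u-v$ with $u\in N(v)$. The $\delta$-pairs are $(u,v)$, the pairs $(F,F+v-u)$ with $u\in P(F)$, and for $r=7$ the pair $(-K-v,-K-u)$. The facet of $-K-u$ consists of the lines of $N(v)$ that meet $u$. The first pair is never a rise.

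Suppose that $(F,w)$ is a rise, so that $P(F)\cap U=\{w\}$. Then $u\notin U$, and by Lemma~\ref{facets} no pair of the second kind is a fall. A fall of the last pair would give a line $z\in U$ disjoint from $u$. Such a $z$ meets $w$. Another fibre of the conic $z+w$ consists of a line of $P(F)$ and a line meeting $u$, and the latter must lie in $U$. Thus $-K-u\in\Psi$, and there is no fall.

If the last pair is a rise, then $U$ consists of two lines that meet $u$. In this case there is again no fall.
\end{proof}

\begin{lemma}\label{three7}
For $r\le7$, equality holds in \eqref{count} for every nef $D$ of degree three.
\end{lemma}

\begin{proof}
By Lemma~\ref{twisted}, it remains to treat $D=-K$ for $r=6$ and $D=-K+G$, with $G$ a line, for $r=7$. In both cases $\dim R_D=4$.

Let $r=6$. If $v\ne a_1,a_2$, then $U$ contains two disjoint lines, and these lie in three facets. So $C(v)$ contains three lines of the conic $-K-v$, and $v$ contributes $0$. The total is at most $2+2$.

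Let $r=7$. We sum \eqref{count} over the $56$ lines $G$. For given $v$, put $v'=-K-v$. The weight $D-v$ is $-K$, a conic, $G+v'$ or $2v'$, according as $G=v$, $G\in N(v)$, $G\cdot v=1$ or $G=v'$. In this order, the first three lines contribute
\[a_1:\ 3+54+27+1,\qquad a_2:\ 2+53+27+1,\qquad a_3:\ 0+20+22+1.\]
For $a_3$, the set $\Psi$ has five lines, and the $20$ comes from the ten $G\in N(a_3)$ that meet one of $a_1,a_2$ and the five that meet both.

For any other $v$, the ideal $C(v)$ contains $v'$ and three disjoint lines. So only $G\in N(v)$ can contribute, and it contributes at most $1$, because $\{G,v'\}$ is a fibre of $D-v$. Suppose that some $z\in U$ is disjoint from $G$. By (O2), $z$ has a neighbour $z'\in U$. Some facet $P(F)$ contains $G$, $z$ and $z'$, and then $F\in\Psi$ lies in a second fibre. So $G$ contributes only when $v$ is the first line of $N(G)$. The lines $a_1,a_2,a_3$ are first in $N(G)$ for $27$, $11$ and $5$ lines $G$, which leaves $13$. The total is at most $85+83+43+13=4\cdot56$.
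\end{proof}

\begin{theorem}\label{thm7}
For $5\le r\le7$ the ideals $(T)$, with $T$ an upper set, form a Koszul filtration of $R$. Each $R/(T)$ has a linear resolution, and $R$ is Koszul.
\end{theorem}

\begin{proof}
Lemmas~\ref{nonnef} and~\ref{three7} and (T1) give $\Tor_{2,3}(R/(T))=0$. By Lemmas~\ref{colon} and~\ref{closed7}, Proposition~\ref{crit} applies to the steps that add a corner. So $(T):x_v=C(v)$, which is again in the family. By (T3) and induction on $n$, every $R/(T)$ is $n$-linear for all $n$.
\end{proof}

\section{The Del Pezzo surfaces $X_8$}

Given $t$, choose coordinates such that its chamber contains a form with $t(\ep_0)\gg t(\ep_1)>\dots>t(\ep_6)>|t(\ep_7)|$. Put
\[a_i=\ep_0+\ep_i,\quad b_i=\ep_0-\ep_i,\quad z_1=\tfrac12(+^8),\quad z_2=\tfrac12(+^6,-,-),\]
\[S_9=\{a_1,\dots,a_7,b_7,b_6\},\quad S_{11}=S_9\cup\{z_1,z_2\},\quad S_{14}=\{a_i,b_i:1\le i\le7\}.\]
These three sets are upper sets.

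\subsection{Large ideals}

A line outside $S_{11}$ is \emph{late}. An ideal is \emph{large} if it equals $(H,T)$, where $T$ is an upper set containing $S_{11}$ for some $t$. An upper set without $z_2$ lies in $S_{14}\cup\{z_1\}$, so it suffices that $|T|\ge16$.

Pairing $v$ with the sum of the positive roots gives $|U(v)|=29-\operatorname{ht}(v)$ for positive $v$, and $|U(v)|\ge28$ for negative $v$. Hence a late line has $|U|\ge9$, with the single exception of $b_5$. The set $U(b_5)$ has eight lines, each meeting at most one other.

\begin{lemma}\label{closed8}
If $v$ is late, then $C^H(v)$ is large.
\end{lemma}

\begin{proof}
By (O2) each line of $U$ has a neighbour in $U$, so $\Gamma^H$ is the set of lines of $N(v)$ with a neighbour in $U$. It has more than $16$ elements. We check the hypothesis of Lemma~\ref{chow}.

The root $v$ has no fall, since $U\subset\Gamma^H$. A positive root $\delta\perp v$ has no rise. For $U$ and $\Psi$ this is shown as in Lemma~\ref{closed7}. If $(\gamma,\delta)=-1$ and $z\in U\cap N(\gamma)$, then either the reflection of $z$ lies in $U\cap N(\gamma+\delta)$, or $z=\gamma+\delta$. In both cases $\gamma+\delta\in\Gamma^H$.

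Now let $\delta=u-v$ with $u\in N(v)$, and put $\bar u=v-u\in N(v)$. The $\delta$-pairs are:
\begin{itemize}
\item[(i)] $(u,v)$;
\item[(ii)] $(F,F+v-u)$ with $u\in P(F)$;
\item[(iii)] $(\gamma-v,\gamma-u)$ with $\gamma\in N(v)\cap N(u)$, where $P(\gamma-u)$ is the facet having $\{\gamma,\bar u\}$ as a fibre;
\item[(iv)] $(-v,\bar u-v)$;
\item[(v)] $(u-v,\bar u)$.
\end{itemize}
The pairs (i), (iii) and (iv) are never rises.

Suppose that (v) is a rise. Then $\bar u\in U$, and every other line of $U$ is a neighbour of $\bar u$. So (i), (ii) and (iv) are not falls. In (iii), a neighbour of $\gamma$ in $U$ is a second line of $U$ in $P(\gamma-u)$, so there is no fall there either.

Suppose that a pair $(F,w)$ of type (ii) is a rise, so that $P(F)\cap U=\{w\}$. Then (i) is not a fall, and by Lemma~\ref{facets} neither is any pair (ii). Use the subsystem $D_6+A_1$ determined by $F$, with coordinates $\xi_1,\dots,\xi_6$ on $D_6$. The lines of $N(v)$ are the $[b,+]\in P(F)$ and $[b,-]\in P(-F)$ with $b=\pm\xi_i$, and $32$ half-spin vectors $\sigma$. Take $w=[\xi_1,+]$, so that $u=[-\xi_1,+]$ and $\bar u=[\xi_1,-]$. As $w$ is the first line of $P(F)$, $\bar u$ is the first line of $P(-F)$.

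Call $\sigma$ \emph{negative} if its first coordinate is negative. For such a $\sigma$, five vectors $\sigma_j$ are obtained by changing the signs of coordinates $1$ and $j$. We have $w+\sigma=[\pm\xi_j,+]+\sigma_j$, so $\sigma\in U$ implies $\sigma_j\in U$.

\emph{Claim: $\bar u\in U$, and if $U\cap P(-F)=\{\bar u\}$ then $U$ has no negative $\sigma$.} We may assume that $U\cap P(-F)\subset\{\bar u\}$. If $\sigma,\sigma'\in U$ meet, their sum can be written as $[b,+]+[b',-]$ and as $[b',+]+[b,-]$. This forces $\bar u\in U$ and $\xi_1\in\{b,b'\}$ for each such expression, so neither vector is negative. Suppose that $U$ contains a negative $\sigma$. Every other negative neighbour of $\sigma$ meets some $\sigma_j$, so $U$ consists of $w$, $\sigma$, the $\sigma_j$, and possibly $\bar u$. Since $\sigma$ meets both $w$ and $\bar u$, this is impossible for late $v$. If $U$ has no negative $\sigma$ and $\bar u\notin U$, then its lines are pairwise disjoint and $|U|\le7$. This is also impossible, and the claim follows.

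By the claim, (iv) and (v) are not falls. For (iii), let $\gamma$ have a neighbour $z\in U$. We need a line of $U\cap P(\gamma-u)$ other than $\bar u$.
\begin{itemize}
\item If $\gamma=[b,+]$, take $w$.
\item If $\gamma=[-\xi_1,-]$, the facet is $P(-F)$. The line $z$ lies in it or is a negative $\sigma$, and the claim applies.
\item If $\gamma$ is a negative $\sigma$ and $z$ is a neighbour of $\bar u$, take $z$. If $z=[-\xi_1,-]$, all of $P(-F)$ lies in $U$. Otherwise $z$ is negative; take $z_j$ for a coordinate $j$ in which $z$ and $\gamma$ differ.\qedhere
\end{itemize}
\end{proof}

The nef weights of degree three are the twisted cubics and the vectors $\lambda$ of norm $0,2,4,6$. The latter have $\dim R_{3,\lambda}=7,6,5,4$.

\begin{lemma}\label{late}
Let $T$ be a nonempty upper set.
\begin{enumerate}
\item In degree three, $\dim(R/(H,T))_\lambda$ is $0$ for $\lambda$ of norm $0$ or $2$. For norm $4$ it is $1$ if no line of $T$ divides $\lambda$, and $0$ otherwise. For $\lambda=G_1+G_2$ of norm $6$ it is the number of $i$ with $T\cap N(G_i)=\emptyset$.
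\item If $v$ is a late corner of $T$, then $(H,T):x_v$ agrees with $C^H(v)$ in degree two.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar R=R/(H)$.

(1) Only norm $6$ needs comment. Here $R_{3,\lambda}$ is the space of planes for the cubic surface obtained by contracting $G_1$ and $G_2$. So $\bar R_{3,\lambda}=x_{G_1}\bar R_{2,G_2}\oplus x_{G_2}\bar R_{2,G_1}$, a sum of two one-dimensional spaces. The lines dividing $\lambda$ are those of $N(G_1)\cup N(G_2)$. A line of $N(G_2)$ generates the first summand, and nothing more unless it also lies in $N(G_1)$. The same holds with the indices exchanged.

(2) By Lemmas~\ref{nonnef} and~\ref{twisted} we need only consider $\mu=\lambda-v$ with $\lambda$ of norm at most $6$. We show that $\dim(R/C^H(v))_\mu$ is at most the drop in (1) caused by adding $v$. Note that every line of $N(v)$ has a neighbour in every facet, so $\Gamma^H$ meets every facet.

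\emph{Norms $0$ and $2$.} If $\lambda=0$, every $\gamma-v$ divides $\mu$. If $\lambda$ is a root, $-v$ divides $\mu$. This settles the matter unless $\mu$ is a conic. In that case the lines $\gamma-v$ with $\gamma\in P(\lambda)$ make up the other fibres. So the dimension is $0$.

\emph{Norm $4$.} Change coordinates so that $\lambda=2\ep_0$. The lines dividing $\lambda$ are those with $(\lambda,\cdot)\ge0$.

If $(\lambda,v)=2$, then $\mu$ is a root, divisible by $\gamma-v$ for all $\gamma\in P(\mu)$. The dimension is $0$.

If $(\lambda,v)=1$, take $v=\frac12(+^8)$. The seven fibres of $\mu$ contain the lines $\gamma_i-v$, where $\gamma_i=\ep_0+\ep_i$. Only seven neighbours of $v$ fail to divide $\lambda$, and each of the others is a neighbour of at least two $\gamma_i$. As $|U|\ge8$, the dimension is $0$.

If $(\lambda,v)=0$, take $v=\ep_1+\ep_2$, so that $\mu=(\gamma_1-v)+(\gamma_2-v)$. Every neighbour of $v$ that divides $\lambda$ is a neighbour of $\gamma_1$ or $\gamma_2$. So the dimension is $0$ unless no line of $U$ divides $\lambda$. In that case $v$ is the highest root of $\lambda^\perp$. The highest lines with $(\lambda,\cdot)=1$ and $(\lambda,\cdot)=2$ are neighbours of $v$, so they lie below it. Hence $v$ is above every other line dividing $\lambda$, and the drop is $1$.

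\emph{Norm $6$.} The drop is the number of $i$ for which $v$ is the first line of $N(G_i)$. If $v\in N(G_i)$ is not first, then $G_i-v$ lies in $C^H(v)$ and divides $\mu$. If $v$ lies in only one $N(G_i)$, then $\dim\bar R_\mu=1$. If it lies in both, $\mu$ is a conic with $G_1-v$ and $G_2-v$ in different fibres.
\end{proof}

\subsection{The first colon ideals}

For $\kappa$ of norm $4$, let $J_\kappa$ be generated by $h_\kappa$ and the $14$ lines with $(\cdot,\kappa)=2$. Thus $J_{2\ep_0}=(S_{14},h_{2\ep_0})$. Put $\theta_j=5\ep_j+\ep_0+\dots+\ep_{j-1}$.

\begin{lemma}\label{early}
We have $C(a_1)=0$, $C(a_2)=(a_1)$ and $C(a_3)=J_{a_1+a_2-a_3}$. The ideals $C(v)$ are large for $v=a_4,\dots,a_7,z_1,z_2$ and for $v=b_j$ with $j\ne5$. For $j\le5$, the lines of $C(b_j)$ are those with $(\cdot,\theta_j)>0$ together with the $\pm\ep_l\pm\ep_m$, $l,m>j$.
\end{lemma}

\begin{proof}
For $v=a_i$ or $z_1$, the set $U$ is $\{e_1,\dots,e_m\}$ in a plane model of $X_v$. Let $m\ge2$ and $\rho=\sum_{u\in U}u$. The lists in the Appendix show that $U$, $\Psi$ and $\Gamma$ are given by $(\cdot,\rho)\ge m+1$, $\ge2$ and $\ge3$ respectively. So the lines of $C(v)$ are those with $(\cdot,\rho-(m-1)v)\ge2$. There are $14$ of them for $m=2$, and at least $36$ for $m\ge3$.

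For $v=b_j$ we have $U=\{\ep_0+b:b\in B\}$, where $B=\{\ep_i:i\ne j\}\cup\{-\ep_i:i>j\}$. By the definition, the lines of $C(v)$ are:
\begin{itemize}
\item the roots $b+b'$ with $b,b'\in B\cup\{\ep_0\}$;
\item the roots $\ep_j\pm\ep_i$;
\item the half-integral roots with positive $j$-th coordinate whose signs agree with at least three elements of $B\cup\{\ep_0\}$.
\end{itemize}
This is the set $(\cdot,\theta_7)\ge2$ for $j=7$, the set $(\cdot,\theta_6)\ge1$ for $j=6$, and the stated set for $j\le5$. For $j\le4$, the roots in $\theta_j^\perp$ that are included are orthogonal to those that are not, so we have an upper set.

Finally, $U(z_2)$ is conjugate to $U(b_6)\cup\{z_2\}\subset N(b_6)$, and the extra line changes neither $\Psi$ nor $\Gamma$ (see the Appendix). It satisfies $(z_2,\theta_6)=\frac12$, the largest value outside $C(b_6)$. Roots lie on a sphere, so a small perturbation of $\theta_6$ separates it from the other roots with this value.
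\end{proof}

The roots orthogonal to $\theta_5$ form a system $A_4+A_2+A_1$, where $A_1=\{\pm(\ep_6+\ep_7)\}$. We call the $A_2$ the \emph{hexagon}. Let $E$ be the large ideal generated by $H$, by $A_1$, and by the lines with $(\cdot,\theta_5)>0$. Then $C(b_5)$ is $E$ plus the two opposite vertices $\pm(\ep_6-\ep_7)$ of the hexagon.

We fix a plane model adapted to the hexagon. Let $e_8=\frac12(-^5,+,+,-)$. Let $e_1,\dots,e_7$ be obtained from $e_8$ by changing the signs of coordinate $5$ and of coordinate $0,1,2,3,4,6,7$ respectively. Let $\mu_0=2\ell-e_1-e_2-e_3-e_4$ and $c_i=\mu_0-e_i$ for $i\ge5$. The neighbours of $e_8$ in the hexagon are $f_{67}=\ep_6-\ep_7$ and $c_5$. Define
\begin{align*}
\Sigma_1&=\{e_1,\dots,e_8,c_5,c_8\}\cup\{f_{ij}:ij\ne67\},\\
\Sigma_2&=\{e_5,\dots,e_8,c_5,c_8\}\cup\{f_{ij}:i,j\le5\},\\
\Sigma_3&=\{e_5,\dots,e_8,c_5,c_8\}\cup\{f_{ij}:i,j\le4\}.
\end{align*}
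Let $I_j$ be generated by $H$ and the lines outside $\Sigma_j$. These ideals are large, for the following reasons.
\begin{itemize}
\item $\Sigma_1$ is defined by $13d-3(m_1+\dots+m_4)-2(m_5+m_8)\le12$, with equality only at $c_5,c_8$.
\item $\Sigma_2$ is defined by $15d-6(m_1+\dots+m_4)-5m_5-m_8\le5$, with equality only at $e_5,c_8$.
\item $\Sigma_3$ consists of the lines of $\mu_0$ other than $c_6,c_7$, and (O1) applies to $t$ near the form $D\mapsto D\cdot\mu_0$.
\end{itemize}
In the first two cases, the two lines giving equality can be added as corners in either order. In the third, so can any two disjoint lines among $e_5,e_8,c_5,c_8$.

We will prove the following statement in Corollary~\ref{largepres}.
\begin{itemize}
\item[$(*)$] $I:x_v=C^H(v)$ for every large ideal $I$ and every corner $v$.
\end{itemize}

\begin{lemma}\label{hexagon}
Let $\alpha$ be a vertex of the hexagon, with neighbours $\beta,\beta'$ in it. Let $C_\alpha$ be the ideal $C^H(\alpha)$ for $\alpha$ as a corner of $E$. For every set $\Lambda$ of vertices other than $\alpha$,
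\[(E,\Lambda):x_\alpha=(C_\alpha,\Lambda\cap\{\beta,\beta'\}),\qquad (C_\alpha,\beta)\cap(C_\alpha,\beta')=C_\alpha.\]
These equalities hold for linear forms, and they hold in all degrees if $(*)$ does.
\end{lemma}

\begin{proof}
By symmetry take $\alpha=e_8$, $\beta=f_{67}$ and $\beta'=c_5$. The neighbours of $\alpha$ in $E$ are the lines of $N(e_8)$ with $d\ge2$, except $c_5$. So the lines outside $C_\alpha$ are the $e_i$, the $f_{ij}$ and $c_5$. Adding $\beta$ or $\beta'$ or both to $U$ changes neither $\Psi$ nor $\Gamma^H$.

Suppose that $\Lambda$ contains a neighbour of $\alpha$. Remove from the hexagon $\alpha$ and its neighbours not in $\Lambda$. The remaining arc contains $\Lambda$, and together with $E$ it generates a large ideal with corner $\alpha$. This gives the first equality for such $\Lambda$.

We have $(C_\alpha,\beta)=(I_1,c_8)$. This ideal is large, it has $\beta'$ as a corner, and $U(\beta')\subset C_\alpha$. Hence $(C_\alpha,\beta):x_{\beta'}\subset C_\alpha:x_{\beta'}$, which is the second equality. If $\Lambda$ contains no neighbour of $\alpha$, apply the first case to $\Lambda\cup\{\beta\}$ and to $\Lambda\cup\{\beta'\}$, and intersect.
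\end{proof}

\begin{lemma}\label{M}
Let $M=(H,S_{11})/(S_{11})$. After a Weyl translation of $E$ and the hexagon, the module defined by the linear relations of $M$ is the cokernel of a map
\begin{equation}\label{presM}
\bigoplus_{\alpha}(R/C_\alpha)(-2)\longrightarrow H\otimes R/E,\qquad 1_\alpha\mapsto h^\alpha\otimes x_\alpha,
\end{equation}
where $\alpha$ runs over the hexagon. The map is injective in degrees at most three, and in all degrees if $(*)$ holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{two}, $H^2\subset(S_{11})$. The space of $h\in H$ with $hx_\gamma\in(S_{11})$ is all of $H$ if $\gamma$ has at least three neighbours in $S_{11}$. It is one-dimensional if $\gamma$ has exactly two, and zero otherwise.

For this proof only, use the plane model in which $S_{11}=\{e_1,\dots,e_8,f_{67},f_{68},f_{78}\}$. The lines with at least three neighbours in $S_{11}$ are those with $d\le2$, the lines $-K-e_i+e_j$ with $j\le5<i$, and the quartic singular at $p_6,p_7,p_8$. With $H$ they generate a translate of $E$. Its hexagon consists of the lines $-K-e_i+e_j$ with $i,j\ge6$, and these are the lines with exactly two neighbours. For such a line $\alpha$ we get $h^\alpha=h_{\ell-e_l}$, where $\{i,j,l\}=\{6,7,8\}$. So $h^\alpha=h^{-\alpha}$, and the three resulting elements of $H$ are pairwise independent.

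Suppose that $\sum h^\alpha\otimes x_\alpha g_\alpha=0$. Apply a linear form on $H$ that kills $h^{\beta'}$, where $\beta,\beta'$ are the neighbours of $\alpha$. Lemma~\ref{hexagon} gives $g_\alpha\in(C_\alpha,\beta)$. Likewise $g_\alpha\in(C_\alpha,\beta')$, so $g_\alpha\in C_\alpha$.
\end{proof}

\subsection{Degree three}

Let $\kappa=2\ep_0$. We use two chains of ideals, obtained by adding successively
\[\text{(I)}\quad a_1,\dots,a_7,b_7,b_6,z_1,z_2,H;\qquad\qquad \text{(II)}\quad a_1,\dots,a_7,b_7,b_6,\dots,b_1,h_\kappa,H.\]
For $i=0,1$, let $C_i$ be the large ideal generated by $H$ and the lines with $(\cdot,\kappa)\ge i$. By Lemma~\ref{two}, $C_0$ is generated by the linear forms of $(S_{14}):h_\kappa$, and $C_1H\subset J_\kappa$.

The step $b_5$ of (II) is exceptional, so we treat it together with $b_4$. Put $I_0=C(b_5)$. Let $I_0'$ be its image under the reflection that exchanges $\ep_4$ and $\ep_5$; this reflection also exchanges $e_5$ and $e_8$. Define $M'$ and $Z$ by
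\begin{equation}\label{presMprime}
0\to Z\to (R/I_0)(-1)\oplus (R/I_0')(-1)\to M'=(S_9,b_5,b_4)/(S_9)\to0,
\end{equation}
where the generators map to $x_{b_5}$ and $x_{b_4}$.

The weight $e_8+b_5=e_5+b_4$ is a root with exactly two neighbours in $S_9$, and so is $c_5+b_5=c_8+b_4$. By Lemma~\ref{two}(3), $Z$ contains elements $(x_{e_8},\tau x_{e_5})$ and $(x_{c_5},\tau'x_{c_8})$ with $\tau,\tau'\in k^*$. Let $Y_0\subset Z$ be the submodule they generate. Both $I_0$ and $I_0'$ contain $c_6$ and $c_7$, hence they contain $R_{\mu_0}$. Multiplying the first element by $x_{c_5}$ therefore gives
\begin{equation}\label{extra}
(x_{e_8}x_{c_5},0)\in Y_0,\qquad x_{e_8}x_{c_5}\notin I_0 .
\end{equation}

\begin{prop}\label{three8}
$\Tor_{2,3}(R/I)=0$ for every large ideal $I$, and for every ideal $I$ in (I) and in (II) up to $J_\kappa$, except possibly $(S_9,b_5)$. In degree two, $(S_9):x_{b_5}$ equals $I_0+k\,x_{e_8}x_{c_5}$.
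\end{prop}

\begin{proof}
Lemmas~\ref{nonnef} and~\ref{twisted} treat all weights except the $\lambda$ of norm $0,2,4,6$. Each chain bounds $\dim R_{3,\lambda}$ from above, as in \eqref{count}. A line $v$ contributes $d_v(\lambda-v)$. The last step of (I) is bounded by the cokernel of \eqref{presM}. The last two steps of (II) are bounded by $R/C_0$ and $R/C_1$. The final quotient is given by Lemma~\ref{late}(1).

For $\lambda=0$ the lines $a_1,a_2,a_3$ contribute $3,3,1$ and nothing else contributes, so the bound is exact. For the other norms we sum over the $240$, $2160$ and $6720$ weights. The true totals are $1440$, $10800$ and $26880$.

By Table T2, chain (I) gives exactly these totals. So each of its bounds is attained in each weight. Chain (II) gives the same totals except for an excess of $1$ in norm $4$. This excess is accounted for by \eqref{extra}, so every other bound in (II) is attained.

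It follows that every step except $b_5$ has $\Tor_{1,3}=0$. The projection of $Z$ to the second summand of \eqref{presMprime} has image $((S_9,b_5):x_{b_4})/I_0'$ and kernel $((S_9):x_{b_5})/I_0$, both shifted by one. In degree three, the image has no minimal generator and the kernel lies in $Y_0$. So $\Tor_{1,3}(M')=0$. Now apply (T1) along the chains, and use Lemma~\ref{late}(2) to pass from $(H,S_{11})$ to any large ideal.
\end{proof}

\begin{cor}\label{largepres}
Large ideals are linearly presented, and $(*)$ holds. The module $M$ is the cokernel of the injective map \eqref{presM}. The ideals in (I) are linearly presented, and the colon ideal at each line $v$ of (I) is $C(v)$.
\end{cor}

\begin{proof}
The first sentence follows from Proposition~\ref{crit}, by Lemma~\ref{closed8} and Proposition~\ref{three8}. By (T1), $M$ has only linear relations, so Lemma~\ref{M} describes it. In particular $\Tor_{2,j}(M)=0$ for $j\ge4$. By (T2) and Proposition~\ref{three8}, $(S_{11})$ is linearly presented.

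Now descend along (I). If $(T,v)$ is linearly presented, then $(T):x_v=C(v)$ by (T1). If $C(v)$ is large, then $(T)$ is linearly presented by (T2) and Proposition~\ref{three8}. This reaches $(a_1,a_2,a_3)$, and $x_{a_1},x_{a_2}$ is a regular sequence.
\end{proof}

We cannot argue in this way for $J_\kappa$, because we have no suitable chain going up from it. Instead we adapt the chamber to the weight.

\begin{lemma}\label{Jpres}
The ideals $J_\kappa$ are linearly presented. In (II), the colon ideals at $b_4,\dots,b_1$ and $h_\kappa$ are $C(b_4),\dots,C(b_1)$ and $C_0$. Moreover $Z/Y_0\cong (C(b_4)/I'')(-1)$, where $I''=(I_0',e_5,c_8)$ is large.
\end{lemma}

\begin{proof}
First let $\lambda$ be a weight of degree at least three with $(\lambda,\kappa)\ge0$. We show that $\Tor_2(R/J_\kappa)_\lambda=0$. Choose coordinates with $\kappa=2\ep_0$ and $\lambda_1\ge\dots\ge\lambda_6\ge|\lambda_7|$. For $j\le5$ we have $(\lambda-b_j,\theta_j)>0$, while every line outside $C(b_j)$ has $(\cdot,\theta_j)\le0$. So $R/C(b_j)$ vanishes in weight $\lambda-b_j$. Similarly $R/C_0$ vanishes in the weight that contributes to $\lambda$. Hence the steps from $(S_9)$ to $J_\kappa$ have no minimal relation of weight $\lambda$, and (T1) applies.

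Next let $D$ be a weight of degree $n\ge4$, and choose $t$ so that $D$ is dominant. For $\kappa=a_1+a_2-a_3$ we then have $(D-a_3,\kappa)\ge0$. Complete (I) to $R_+$ by adding the late lines. Every successive quotient has $\Tor_2=0$ in weight $D$, by Corollary~\ref{largepres} and, at the step $a_3$, by the previous paragraph. Therefore $\Tor_{3,n}(k)=0$ for all $n\ge4$.

It follows that $\Tor_{3,n}(R/I)=0$ for all large $I$ and all $n\ge4$. For $n=4$, go up along (I) and the late lines, using $\Tor_{2,3}(R/J_\kappa)=0$. For $n\ge5$, use (T2) and induction on $n$ to embed this space in $\Tor_{3,n}(k)$.

By \eqref{presM}, $\Tor_{3,n}(M)=0$ for $n\ge5$. Descending along (I) with (T2) gives $\Tor_{3,n}(R/(a_1,a_2,a_3))=0$ for $n\ge5$. This space surjects onto $\Tor_{2,n-1}(R/J_\kappa)$, because $(a_1,a_2)$ is a complete intersection. Every $\kappa$ occurs for some $t$, so all $J_\kappa$ are linearly presented.

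Descending along (II), as in Corollary~\ref{largepres}, identifies the colon ideals and shows that $(S_9,b_5,b_4)$ is linearly presented. So $Z$ is generated in degree two. The ideal $I''$ is a translate of $E$ plus an arc of four vertices, so it is large. The second projection induces a surjection $Z/Y_0\to(C(b_4)/I'')(-1)$, which is bijective in degrees two and three by Proposition~\ref{three8}. The target has all its relations in degree three, so the map is an isomorphism.
\end{proof}

\subsection{A periodic module}

The syzygies of $Y_0$ eventually repeat, in the manner of a matrix factorization~\cite{Eis}. Put $I_j=I_3$ for $j\ge3$. At stage $j=0$ let $(p,q,p',q')=(e_8,c_5,e_5,c_8)$, and pass from each stage to the next by the rule
\[(p,q,p',q')\mapsto(q,q',p,p').\]
At every stage $p+q'=q+p'=\mu_0$. Let $s$ and $s'$ be the commuting reflections in $p-q$ and $p-p'$. The ideal $I_j$ is fixed by $s$, and $I_{j+1}$ is fixed by $s'$. Put $I_j'=s'I_j$, so that $I_{j+1}'=sI_{j+1}$. All these ideals contain $c_6$ and $c_7$, hence they contain $R_{\mu_0}$.

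We let $Y_j$ denote any submodule of $R/I_j\oplus R/I_j'$ generated by elements $\eta=(x_p,\tau x_{p'})$ and $\eta'=(x_q,\tau'x_{q'})$ with $\tau,\tau'\in k^*$. Up to a shift, this includes the module $Y_0$ above.

\begin{lemma}\label{band}
For each $Y_j$ there are a module $Y_{j+1}$ and an exact sequence
\[0\to Y_{j+1}\to R/I_{j+1}\oplus R/I_{j+1}'\to Y_j(1)\to0.\]
\end{lemma}

\begin{proof}
We first show that at every stage
\begin{equation}\label{stage}
I_j:x_p=(I_{j+1},q'),\qquad (I_j,q):x_p=(I_{j+1},q',q).
\end{equation}
For $j=0$ this is Lemma~\ref{hexagon}. For $j\ge1$, the line $p$ is a corner of both ideals, so $(*)$ applies. The set $\Sigma_j$ contains at most $14$ neighbours of $p$, and at most four other complete fibres of any conic divisible by $p$. So $C^H(p)$ is obtained by adding all the lines that meet $p$. The lines of $\Sigma_j$ that do not meet $p$ are exactly those of $\Sigma_{j+1}\setminus\{q'\}$, where $\Sigma_j=\Sigma_3$ for $j\ge3$. This proves \eqref{stage}. The same arguments prove its translates by $s$ and $s'$.

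Hence $I_{j+1}$ kills $\eta$ and $I_{j+1}'$ kills $\eta'$, which defines the surjection. Since $R_{\mu_0}$ vanishes in both summands, the kernel contains $(x_q,-x_p)$ and $(x_{q'},-(\tau/\tau')x_{p'})$. These generate a module $Y_{j+1}$.

Conversely, suppose that $g\eta+g'\eta'=0$. Then $g'\in(I_j',p'):x_{q'}=(I_{j+1}',p,p')$. Modulo $Y_{j+1}$ we may therefore assume $g'=0$. Then
\[g\in(I_j:x_p)\cap(I_j':x_{p'})=(I_{j+1},q')\cap(I_{j+1},q)=I_{j+1}+(x_qx_{q'}).\]
The last equality holds because \eqref{stage} at stage $j+1$ gives $(I_{j+1},q'):x_q=(I_{j+1}:x_q)+(x_{q'})$. Finally, $(x_qx_{q'},0)=x_{q'}(x_q,-x_p)$ lies in $Y_{j+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Theorem~\ref{thm7} we may assume $r=8$. We prove by induction on $n$ that $R/I$ is $n$-linear whenever $I$ is large or is one of the $J_\kappa$. The case $n=1$ is trivial. Assume the statement for $n-1$.

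By Lemma~\ref{hexagon}, $I_0$ is obtained from $E$ in two steps whose colon ideals are large. So $R/I_0$ and $R/I_0'$ are $(n-1)$-linear. The other $I_j$ and $I_j'$ are large. By Lemma~\ref{band}, if all the $Y_j$ are $(m-1)$-linear and $m\le n-1$, then they are all $m$-linear. Hence they are $(n-1)$-linear.

The large ideals $C(b_4)$ and $I''$ are $(n-2)$-linear as modules, and so is their quotient. By Lemma~\ref{Jpres}, $Z$ is $(n-2)$-linear. Then $M'$ is $(n-1)$-linear by \eqref{presMprime}. Likewise $M$ is $(n-1)$-linear by \eqref{presM}.

Every large ideal is reached from $0$ by chain (I) followed by late lines. Every $J_\kappa$ is reached by chain (II), with $b_5$ and $b_4$ added together. Each successive quotient is $M$, $M'$ or $(R/C)(-1)$, where $C$ is $0$, $(a_1)$, some $J_{\kappa'}$, or a large ideal. All of these are $(n-1)$-linear, so (T3) completes the induction.

The ideal $R_+$ is large. Hence $k=R/R_+$ has a linear resolution.\qed

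\section{Appendix: The count in degree three}

Here $r=8$. In a plane model of $X_v$, the lines are the $e_i$, the $f_{ij}$, the conics $g_{ij}$ missing $p_i$ and $p_j$, and seven cubics. The $126$ facets correspond to the classes
\[(1;1,0^6),\quad(2;1^4,0^3),\quad(3;2,1^5,0),\quad(4;2^3,1^4),\quad(5;2^6,1).\]
The sets $U$, $\Psi$ and $\Gamma$ are as follows.
\begin{itemize}
\item For $a_{m+1}$, and for $z_1$ with $m=7$, we have $U=\{e_1,\dots,e_m\}$. The set $\Psi$ consists of the classes with at least two zeros among $m_1,\dots,m_m$. The set $\Gamma$ is empty for $m\le1$ and equals $U$ for $m=2$. For $m\ge3$ it consists of all $e_i$ and of the $f_{ij}$ disjoint from at least three lines of $U$.
\item For $b_7$, $b_6$ and $z_2$ we have $U=\{e_1,\dots,e_m,f_{67}\}$, with $m=5,6,7$ respectively. The set $\Gamma$ consists of all $e_i$, all $f_{ij}$, and the $g_{ij}$ with $i,j\le5$. The set $\Psi$ consists of the classes of the first two types and the ten classes $(3;2,1^5,0)$ with $\{m_6,m_7\}=\{1,2\}$. For $b_7$ one omits the classes $(2;1^4,0^3)$ with $m_6=m_7=0$.
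\item For $b_j$ with $j\le5$, the lines of $C(b_j)$ are given in Lemma~\ref{early}.
\end{itemize}

The \emph{type} of a weight $\mu$ of degree two is the pair consisting of its norm and $(\mu,v)$. Let $\gamma,\gamma'\in N(v)$ be disjoint and let $F\perp v$ be a line. The relevant weights are:
\[\begin{array}{ll}
(2,1),\ (2,0),\ (2,-1): & \gamma,\quad F,\quad \gamma-v;\\
(4,0),\ (4,-2): & \gamma+\gamma'-v,\quad F-v;\\
(6,-1),\ (6,-2),\ (6,-3): & F+\gamma-v\ \ (\gamma\in P(F)),\quad \gamma+\gamma'-2v,\quad \gamma-2v;\\
(0,0),\ (8,-2),\ (8,-4): & 0,\quad 2(\gamma-v),\quad -2v.
\end{array}\]
In addition, type $(4,-1)$ corresponds to the $576$ sets of seven disjoint lines $\gamma_i\in N(v)$. The $i$-th fibre of such a conic consists of $\gamma_i-v$ and the line whose facet contains the other six $\gamma_j$.

Lemma~\ref{two} determines $d_v(\mu)$. If $\mu$ is a conic, it is $2$ minus the number of fibres that meet $C(v)$, or $0$ if that is negative. For other $\mu$ it is $0$ or $1$, according as some line of $C(v)$ divides $\mu$ or not. The only exceptions are the weights of norm at most $2$ for $v=a_1,a_2,a_3$, which are read from parts (3) and (4) of that lemma. For $a_3$, with $\kappa=a_1+a_2-a_3$, a root $\mu$ contributes $0$, $1$ or $2$ according as $(\mu,\kappa)$ is positive, zero or negative.

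Table T1 lists $\sum_\mu d_v(\mu)$ for each type. The three blocks contribute to the weights $\lambda=v+\mu$ of norm $2$, $4$ and $6$.

{\footnotesize\setlength{\arraycolsep}{2.5pt}
\[\begin{array}{|c|ccccc|ccc|cccc|}
\hline
\text{T1}&(0,0)&(2,-1)&(4,-2)&(6,-3)&(8,-4)&(2,0)&(4,-1)&(6,-2)&(2,1)&(4,0)&(6,-1)&(8,-2)\\
\hline
a_1&4&168&252&56&1&378&1152&756&168&1512&1512&56\\
a_2&3&167&252&56&1&351&1152&756&139&1485&1512&56\\
a_3&0&56&198&54&1&126&848&703&56&1076&1358&54\\
a_4&0&3&76&43&1&20&466&468&13&756&1056&43\\
a_5&0&0&11&0&0&11&274&315&10&552&822&34\\
a_6&0&0&7&0&0&7&184&231&8&426&666&28\\
a_7,z_1&0&0&7&0&0&7&184&231&7&399&651&28\\
b_7&0&0&2&0&0&2&64&111&6&264&426&18\\
b_6,z_2&0&0&2&0&0&2&64&111&5&237&411&18\\
b_5&0&0&1&0&0&1&34&73&4&174&312&14\\
b_4&0&0&1&0&0&1&32&60&3&138&258&12\\
b_3&0&0&1&0&0&1&32&60&2&113&242&12\\
b_2&0&0&1&0&0&1&32&60&1&87&224&12\\
b_1&0&0&1&0&0&1&32&60&0&60&204&12\\
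\hline
\end{array}\]}

For example, for $a_6$ the set $\Gamma$ consists of all $e_i$ and $f_{ij}$. In type $(4,-1)$, the only sets of seven lines that contribute are those contracted by the classes $(5;2^6,0)$, $(6;3^2,2^4,1)$, $(7;3^4,2^3)$ and $(8;3^7)$. They give $7\cdot1+105\cdot1+35\cdot2+1\cdot2=184$. In type $(6,-2)$ we count the disjoint pairs among the $28$ lines outside $\Gamma$, of which there are $231$.

The same rule gives the remaining terms. In degree two, $R/E$ has total dimension $5$, $613$ and $2587$ in norms $2$, $4$ and $6$. In the plane model of Lemma~\ref{M}, the number $613$ splits as $35+175+6+246+135+16$, over the conics
\[(7;4,3,2^6),\ (8;4,3^4,2^3),\ (8;3^7,1),\ (9;4^2,3^5,2),\ (10;4^4,3^4),\ (11;4^7,3).\]
Of the $37$ lines outside $C_\alpha$, seven meet $\alpha$ once and $29$ are disjoint from it. Finally, $76$ lines have no neighbour in $S_{11}$ and $78$ have none in $S_{14}$, and each line occurs in $56$ weights of norm $6$.

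\[\begin{array}{|l|ccc|}
\hline
\text{T2}&\text{norm }2&\text{norm }4&\text{norm }6\\
\hline
\text{lines of (I)}&1430&9573&17624\\
\text{cokernel of \eqref{presM}}&2\cdot5&2\cdot613-6\cdot7&2\cdot2587-6\cdot29\\
R/(H,S_{11})&0&43&76\cdot56\\
\text{total for (I)}&1440&10800&26880\\
\hline
\text{lines of (II)}&1426&9454&17752\\
R/C_0&0&130&1204\\
R/C_1&14&1152&3556\\
R/(H,S_{14})&0&65&78\cdot56\\
\text{total for (II)}&1440&10801&26880\\
\hline
\end{array}\]

\end{document}
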